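\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\title{Cuts and hyperplanes in Squier complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Genevois determined when the Squier complex of a semigroup presentation is a special cube complex. We give a short proof of his theorem. The ways of cutting the base word in two carry a preorder, and each pathological configuration of hyperplanes forces an inequality of this preorder to run from right to left. We also give direct proofs of his results on products of trees and on right-angled Artin groups associated to interval graphs.
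\end{abstract}

\tableofcontents

\section{Introduction}

\noindent
A semigroup presentation $\mathcal{P}=\langle \Sigma \mid \mathcal{R} \rangle$ and a word $w_0 \in \Sigma^+$ determine a cube complex $S(\mathcal{P},w_0)$, the \textit{Squier complex}, which records all the ways of rewriting $w_0$. Its fundamental group is the \textit{diagram group} $D(\mathcal{P},w_0)$ studied by Guba and Sapir \cite{GS97}, and Farley \cite{Far03} proved that it is nonpositively curved. Since fundamental groups of special cube complexes embed into right-angled Artin groups \cite{HW08}, one is led to ask:

\begin{question}
Which Squier complexes are special?
\end{question}

\noindent
The answer is due to Genevois \cite{Gen18}. Below, $\equiv$ denotes equality modulo $\mathcal{P}$, $[p]_{\mathcal{P}}$ is the class of the word $p$, and $\Sigma^*$ consists of $\Sigma^+$ and the empty word. We call $u \to v$ a \textit{rule} if $u=v$ or $v=u$ belongs to $\mathcal{R}$.

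\begin{thm}\label{main}
Consider the following conditions on $\mathcal{P}$ and $w_0$:
\begin{itemize}
\item[$(i)$] every hyperplane of $S(\mathcal{P},w_0)$ is clean;
\item[$(ii)$] no hyperplane of $S(\mathcal{P},w_0)$ self-intersects;
\item[$(iii)$] one cannot find $a,b,p \in \Sigma^+$ with $w_0 \equiv ab$, $a \equiv ap$, $b \equiv pb$ and $[p]_{\mathcal{P}} \neq \{p\}$;
\item[$(iv)$] one cannot find $a,b \in \Sigma^*$, $u,v,w,\xi \in \Sigma^+$ and rules $uv \to p$, $vw \to q$ with $w_0 \equiv auvwb$, $au \equiv auv\xi$ and $wb \equiv \xi vwb$.
\end{itemize}
The first three are equivalent, and $S(\mathcal{P},w_0)$ is special if and only if all four hold.
\end{thm}

\noindent
(In \cite{Gen18}, the symbol $\Sigma^+$ is also used for words which may be empty. Remark \ref{conventions} shows that $a$ and $b$ must be allowed to be empty in $(iv)$.)

\medskip \noindent
The proof in \cite{Gen18} is the only one we know of; see \cite[Section 4.5]{Gen22} for a later account of the result. It classifies self-osculating hyperplanes by solving the word equation $uv=vw$. It then splits inter-osculation into four cases, each with its own computation modulo $\mathcal{P}$.

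\medskip \noindent
We replace both steps by the transitivity of one relation. A \textit{cut} is a factorization $w_0 \equiv ab$, and cuts are preordered by moving letters from $b$ to $a$. This is reachability in the two-sided Cayley graph of the monoid presented by $\mathcal{P}$, a standard object of semigroup theory (see \cite{GrS17}). A hyperplane $J$ begins at a cut $J^-$ and ends at a cut $J^+$, and the inequality $J^+ \leq H^-$ is the relation $J \prec H$ which Genevois introduces later in his paper for another purpose. What we add is that \textit{all} cuts can be compared, including those inside the subword being rewritten. Self-osculation then takes one line of inequalities, and inter-osculation leaves a single case, which is $(iv)$ word for word. We keep from \cite{Gen15, Gen18} only the elementary description of hyperplanes and their crossings, which we reprove as Lemma \ref{hyperplanes}. The proof of Theorem \ref{main} uses nothing beyond the definitions.

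\medskip \noindent
The other principal applications in \cite{Gen18} can be shortened as well.

\begin{thm}\label{trees}
If $S(\mathcal{P},w_0)$ has finite dimension $d$, then its universal cover embeds into a product of $d$ trees, isometrically for the combinatorial metrics. If moreover $D(\mathcal{P},w_0)$ is finitely generated and has Property B, then it embeds quasi-isometrically into this product.
\end{thm}

\begin{thm}\label{interval}
For every finite interval graph $\Gamma$, the right-angled Artin group $A(\overline{\Gamma})$ of the complementary graph is a diagram group.
\end{thm}

\noindent
For Theorem \ref{trees} we follow Genevois in sorting hyperplanes by rank, but a closed formula for the rank removes the study of chains for $\prec$. Theorem \ref{interval} was previously derived from a graph-of-spaces decomposition, from the theory of complete presentations (both in \cite[Section 5]{Gen18}), and from diagram products \cite[Section 10]{Gen17}. We observe that the relevant Squier complex is a polyhedral product of graphs homotopy equivalent to circles, after which the argument is standard (compare \cite[Section 2]{Dav12}).

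\medskip \noindent
Section 2 collects the definitions. Theorem \ref{main} is proved in Section 3, and Theorems \ref{trees} and \ref{interval} in Sections 4 and 5.

\section{Preliminaries}

\noindent
\textbf{2.1. Special cube complexes.} An \textit{oriented hyperplane} is a class of oriented edges for the equivalence relation generated by being parallel sides of a square. Forgetting orientations gives \textit{hyperplanes}, and an edge is \textit{dual} to its class. Two distinct edges leaving the same vertex either form a \textit{corner} of a square at this vertex, or are said to \textit{osculate}. Following \cite{HW08}, we say that:
\begin{itemize}
\item $J$ is \textit{2-sided} if no edge dual to $J$ is equivalent to its reverse;
\item $J$ and $H$ are \textit{transverse} if they are dual to the two edges of a corner, and $J$ \textit{self-intersects} if it is transverse to itself;
\item $J$ \textit{self-osculates} if two osculating edges are dual to the same orientation of $J$;
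\item two distinct hyperplanes \textit{inter-osculate} if they are transverse and are also dual to two osculating edges.
\end{itemize}
A 2-sided hyperplane which neither self-intersects nor self-osculates is \textit{clean}. A nonpositively curved cube complex is \textit{special} when all its hyperplanes are clean and no two of them inter-osculate.

\medskip \noindent
\textbf{2.2. Squier complexes.} As usual, both sides of a relation are nonempty, and $\mathcal{R}$ never contains both $u=v$ and $v=u$; in particular, the two sides of a rule are distinct. The vertices of $S(\mathcal{P},w_0)$ are the words $W \equiv w_0$. For each rule $u \to v$ and each vertex $aub$, with $a,b \in \Sigma^*$, there is an oriented edge $(a,u \to v,b)$ from $aub$ to $avb$, whose reverse is $(a,v \to u,b)$. More generally, $n$ rules applied to disjoint subwords of a vertex span an $n$-cube
\[
(a_1,u_1 \to v_1, \ldots, a_n,u_n \to v_n,a_{n+1}).
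\]
The \textit{support} of the edge $(a,u \to v,b)$ is the open real interval $(|a|,|au|)$, where $|\cdot|$ denotes length. Thus two edges leaving the same vertex form a corner exactly when their supports are disjoint.

\section{Specialness}

\subsection{Cuts and hyperplanes}

\begin{definition}
A \textit{cut} is a pair $a|b$ of words of $\Sigma^*$, each considered modulo $\mathcal{P}$, such that $ab \equiv w_0$. We write
\[
a|b \leq c|d \quad \text{if} \quad ay \equiv c \ \text{ and } \ b \equiv yd \ \text{ for some } y \in \Sigma^*.
\]
\end{definition}

\noindent
This relation is reflexive, and it is transitive since the words $y$ can be concatenated. If $W$ is a vertex of length $n$, let $W_k$ denote the cut of $W$ after $k$ letters. Then
\begin{equation}\label{monotone}
W_0 \leq W_1 \leq \cdots \leq W_n.
\end{equation}
To an edge $e=(a,u \to v,b)$ we attach the cuts $e^-=a|ub$ and $e^+=au|b$. They do not change when $e$ is reversed, because $u \equiv v$. If $e$ leaves $W$ and has support $(i,j)$, then $e^-=W_i$ and $e^+=W_j$.

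\begin{lemma}\label{hyperplanes}
\emph{(a)} The oriented hyperplane dual to $(a,u \to v,b)$ consists of the edges $(a',u \to v,b')$ with $a' \equiv a$ and $b' \equiv b$. In particular, every hyperplane $J$ is 2-sided, and the cuts $J^{\pm}=e^{\pm}$ do not depend on the edge $e$ dual to $J$.

\smallskip \noindent
\emph{(b)} Two hyperplanes $J$ and $H$, possibly equal, are transverse if and only if $J^+ \leq H^-$ or $H^+ \leq J^-$.
\end{lemma}

\noindent
\textbf{Proof.} (a) Passing from $(a,u \to v,b)$ to the parallel side of a square is the same as applying one rule inside $a$ or inside $b$.

\medskip \noindent
(b) The edges of a corner at $W$ have supports $(i,j)$ and $(k,\ell)$ with $j \leq k$, and $W_j \leq W_k$ is one of the two inequalities. Conversely, let $J$ and $H$ be dual to $(a,u \to v,b)$ and $(c,p \to q,d)$. If $J^+ \leq H^-$, then $auy \equiv c$ and $b \equiv ypd$ for some $y$. By (a), $J$ and $H$ cross in the square $(a,u \to v,y,p \to q,d)$. $\square$

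\subsection{Pathological configurations}

\noindent
\textbf{Proof of Theorem \ref{main}.} By Lemma \ref{hyperplanes}, condition $(ii)$ says that no edge $e$ satisfies $e^+ \leq e^-$.

\medskip \noindent
\textit{Self-intersection: $(ii) \Leftrightarrow (iii)$.} Suppose $e^+ \leq e^-$ for $e=(a,u \to v,b)$. Then $auy \equiv a$ and $b \equiv yub$ for some $y$, so the three nonempty words $a$, $ub$, $uy$ violate $(iii)$. Conversely, suppose that $a,b,p$ violate $(iii)$. Some rule applies inside $p$, and the corresponding edge $e$ leaving $apb$ satisfies $e^+ \leq ap|b = a|pb \leq e^-$.

\medskip \noindent
\textit{Self-osculation: $(i) \Leftrightarrow (ii)$.} As hyperplanes are 2-sided, we need only show that a self-osculating hyperplane self-intersects. By Lemma \ref{hyperplanes}(a), a self-osculation consists of distinct edges $e=(a,u \to v,b)$ and $(a',u \to v,b')$ leaving a vertex $W$, with $a \equiv a'$ and $b \equiv b'$. We may assume that their supports are $(i,j)$ and $(i+m,j+m)$ with $m \geq 1$. Cutting the two copies of $u$ at the same place gives the same cut, that is, $W_{k+m}=W_k$ for $i \leq k \leq j$. By \eqref{monotone},
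\[
W_{k+1} \leq W_{k+m} = W_k \qquad (i \leq k < j).
\]
Hence $e^+=W_j \leq W_i=e^-$.

\medskip \noindent
\textit{Inter-osculation.} It remains to show, assuming $(ii)$, that two hyperplanes inter-osculate if and only if $(iv)$ fails. Transverse hyperplanes are now distinct. So, by Lemma \ref{hyperplanes}(b), an inter-osculation amounts to two edges $e,f$ leaving a vertex $W$, with intersecting supports $(i,j)$ and $(k,\ell)$, such that
\[
e^+=W_j \leq W_k=f^-.
\]
By \eqref{monotone}, $k \leq i$ would give $e^+ \leq e^-$, and $\ell \leq j$ would give $f^+ \leq f^-$. So the supports can only intersect in the order $i<k<j<\ell$. This order means that
\[
W=auvwb, \qquad e=(a,uv \to p,wb), \qquad f=(au,vw \to q,b)
\]
with $u,v,w$ nonempty. For such edges, $e^+ \leq f^-$ reads $auv|wb \leq au|vwb$, which by definition means that $auv\xi \equiv au$ and $wb \equiv \xi vwb$ for some $\xi \in \Sigma^*$. Since $\xi$ can be replaced with the nonempty word $\xi v \xi$, the existence of these data is exactly the negation of $(iv)$. $\square$

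\begin{remark}\label{conventions}
Let $\mathcal{P}=\langle x,y,t \mid xt=x,\ ty=y \rangle$ and $w_0=xy$, so that the vertices are the words $xt^ny$. The two edges from $xty$ to $xy$ osculate at $xty$, while their reverses form a corner at $xy$. The complex is therefore not special. Every occurrence of a side of a relation contains the first or the last letter of the vertex, so $(iv)$ fails only with $a$ and $b$ empty.

\medskip \noindent
The same two edges occur in the complex of the group
\[
\mathbb{Z} \bullet \mathbb{Z}=\langle g,h,z \mid [g,z^nhz^{-n}]=1,\ n \geq 0 \rangle,
\]
which is said to be special in Section 3.3 of the arXiv text of \cite{Gen18}. One can confirm independently that it is not, because this group is not residually finite. Indeed, $[g,z^{-1}hz]$ dies in every quotient where $z$ has finite order. Yet it is nontrivial, as the group is the semidirect product of the right-angled Artin group $\langle g_i,h_i \ (i \in \mathbb{Z}) \mid [g_i,h_j]=1,\ j \geq i \rangle$ with the shift.
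\end{remark}

\section{Embeddings into products of trees}

\noindent
The universal cover $X$ of $S(\mathcal{P},w_0)$ is a CAT(0) cube complex \cite{Far03}. Hence each hyperplane separates $X$ into two components, and the combinatorial distance between two vertices is the number of hyperplanes separating them \cite{Sag95}.

\medskip \noindent
For $g \in D(\mathcal{P},w_0)$, let $\#(g)$ be the least length of an edge loop at $w_0$ representing $g$. Under the correspondence between loops and diagrams \cite[Theorem 6.1]{GS97}, this is the number of cells of the reduced diagram of $g$. A finitely generated diagram group has \textit{Property B} \cite{AGS06} if $\#$ is bounded above and below by positive multiples of the word length.

\medskip \noindent
\textbf{Proof of Theorem \ref{trees}.} Set $\delta(a)=\dim S(\mathcal{P},a)$, with $\delta=0$ on the empty word. This number depends only on $[a]_{\mathcal{P}}$, and it is positive on the sides of a rule. Juxtaposing cubes gives $\delta(ab) \geq \delta(a)+\delta(b)$.

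\medskip \noindent
Define the \textit{rank} of an edge $(a,u \to v,b)$ to be $\delta(a)$. It is less than $\delta(aub)=d$, and parallel edges have the same rank. Adjacent sides of a square $(a,u \to v,y,p \to q,b)$ have ranks $\delta(a)<\delta(auy)$. Lifting to $X$, we obtain a rank in $\{0,\ldots,d-1\}$ for each hyperplane, such that distinct hyperplanes of the same rank are disjoint.

\medskip \noindent
Let $\Lambda_k$ be the graph with one edge for each hyperplane of rank $k$ and one vertex for each component of the complement of their union. It is connected and each edge separates it, so it is a tree. The distance in $\Lambda_k$ between the components containing two vertices of $X$ is the number of hyperplanes of rank $k$ separating them. Summing over $k$ shows that the natural map $X \to \Lambda_0 \times \cdots \times \Lambda_{d-1}$ preserves combinatorial distances.

\medskip \noindent
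Finally, if $o \in X$ is the base vertex above $w_0$, then $\#(g)$ is the distance from $o$ to $go$. So Property B makes $g \mapsto go$ a quasi-isometric embedding into $X$. $\square$

\section{Right-angled Artin groups and interval graphs}

\noindent
Let $\Gamma$ be the intersection graph of a finite family $\mathcal{C}$ of nonempty real intervals, so that
\[
A(\overline{\Gamma})=\langle g_I \ (I \in \mathcal{C}) \mid [g_I,g_J]=1 \ \text{ if } I \cap J=\emptyset \rangle.
\]
By keeping only finitely many points of the line, we may take $\mathcal{C}$ to be a family of intervals of $\{1,\ldots,n\}$. For $I=\{i,\ldots,j\}$, put $x_I=x_i \cdots x_j$. We use the presentation $\mathcal{P}$ of \cite{Gen18}, which has letters $x_1,\ldots,x_n$ and, for each $I \in \mathcal{C}$, three further letters $a_I,b_I,c_I$ and four relations
\[
x_I=a_I, \qquad a_I=b_I, \qquad b_I=c_I, \qquad c_I=a_I.
\]

\noindent
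\textbf{Proof of Theorem \ref{interval}.} Let $L_I$ be the graph with vertices $x_I,a_I,b_I,c_I$ and these four relations as edges, based at $x_I$. It is a triangle with a pendant edge. Call $\sigma \subset \mathcal{C}$ \textit{admissible} if its members are pairwise disjoint, and set
\[
Z=\bigcup_{\sigma \ \text{admissible}} \ \prod_{I \in \sigma} L_I \ \subset \ \prod_{I \in \mathcal{C}} L_I,
\]
where the coordinates outside $\sigma$ stay at their base points.

\medskip \noindent
We claim that $Z \simeq S(\mathcal{P},x_1 \cdots x_n)$ as cube complexes. A vertex of $Z$ is an admissible set $\sigma$ together with a letter among $a_I,b_I,c_I$ for each $I \in \sigma$. Substituting these letters for the subwords $x_I$ of $x_1 \cdots x_n$ gives a word, which determines the vertex and has no repeated letter. A rule of $L_I$ applies to this word if and only if it starts from the $I$-th coordinate of the vertex and $\sigma \cup \{I\}$ is admissible. It then applies in one place only, and changes that coordinate alone. Several applicable rules have disjoint supports if and only if their intervals are pairwise disjoint. These are also the conditions defining the edges and the cubes of $Z$ at the vertex. Since both complexes are connected, the claim follows.

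\medskip \noindent
Each $L_I$ is homotopy equivalent to a circle, relative to base points. Based maps and based homotopies, applied coordinatewise, respect every subproduct in the definition of $Z$. Hence $Z$ is homotopy equivalent to the union of the tori $(S^1)^{\sigma} \subset (S^1)^{\mathcal{C}}$ over admissible $\sigma$. The 2-skeleton of this union is the presentation complex of $A(\overline{\Gamma})$, so $D(\mathcal{P},x_1 \cdots x_n) \simeq A(\overline{\Gamma})$. $\square$

\end{document}
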